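\documentclass[runningheads]{llncs}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[margin=1.4in]{geometry}

\newcommand{\fo}{\mathcal{FO}}
\newcommand{\gf}{\mathcal{GF}}
\newcommand{\gnf}{\mathcal{GNF}}
\newcommand{\ugf}{\mathcal{UGF}}
\newcommand{\ugnf}{\mathcal{UGNF}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Pos}{\mathrm{Pos}}
\newcommand{\mA}{\mathfrak{A}}
\newcommand{\mB}{\mathfrak{B}}
\newcommand{\mN}{\mathfrak{N}}
\newcommand{\mU}{\mathfrak{U}}
\newcommand{\pal}{\mathfrak{p}}
\newcommand{\ov}{\overline}

\begin{document}

\title{Uniform Guarded Negation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Jaakkola proved that the uniform one-dimensional guarded fragment has the Craig interpolation property. He conjectured that the whole uniform guarded fragment has both this property and the exponential model property. We refute the first conjecture and prove the second. We also determine the least logic that is closed under the formation rules of the uniform guarded fragment and has interpolation. This logic can be translated into the guarded fragment, has the exponential model property and is \textsc{NExpTime}-complete. Its valid entailments have guarded Lyndon interpolants of size $2^{2^{O(n\log n)}}$, and this bound is optimal already for the one-dimensional fragment.
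\end{abstract}

\section{Introduction}

In the guarded fragment $\gf$ of first-order logic $\fo$, due to Andr\'eka, van Benthem and N\'emeti \cite{ABN}, every block of quantifiers is relativised by an atom. The fragment generalises modal logic, has the finite model property and is \textsc{2ExpTime}-complete \cite{Gradel}. Unlike basic modal logic, it lacks the Craig interpolation property (CIP): a valid entailment need not pass through a guarded formula over the common vocabulary \cite{HM}.

Interpolation can be recovered above $\gf$. The guarded negation fragment $\gnf$ \cite{BCS} has CIP \cite{BBC}, with Lyndon interpolants of doubly exponential size when equal subformulas are shared \cite{BCV}. Ten Cate and Comer \cite{CC} showed that, under natural closure assumptions, $\gnf$ is the least extension of $\gf$ with CIP.

Interpolation can also be recovered below $\gf$. It holds for the two-variable fragment $\gf^2$ \cite{HM} and for guarded fragments that fix the order of variables in atoms \cite{BJ}. Jaakkola \cite{Jaakkola} extended the result on $\gf^2$ to relations of any arity, using two restrictions from \cite{HK}. \emph{Uniformity} says, roughly, that formulas with several free variables may be combined only if they have the same free variables. \emph{One-dimensionality} says that a block of quantifiers leaves at most one variable free. He proved that the uniform one-dimensional guarded fragment $\ugf_1$ has CIP, by an argument that gives no bound on the interpolants, and that the uniform guarded fragment $\ugf$ is \textsc{NExpTime}-complete. He conjectured that $\ugf$ has CIP and the exponential model property. The latter property is known for the one-dimensional guarded fragment \cite{Kieronski}, while $\gf$ can require models of size $2^{2^{\Omega(n\log n)}}$ \cite{Fiuk}.

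We settle both conjectures and extend both theorems of \cite{Jaakkola} to a single larger logic, the \emph{uniform guarded negation fragment} $\ugnf$. It keeps uniformity, but places guards on negations instead of quantifiers. In expressive power,
\[\ugf_1\leq\ugf<\ugnf<\gf.\]
Our results are the following.
\begin{enumerate}
\item $\ugf$ does not have CIP, even for sentences with three variables (Theorem \ref{thm:failure}).
\item $\ugnf$ has CIP. An entailment of size $n$ with $w\geq2$ variables has a Lyndon interpolant of size $2^{2^{O(n\log w)}}$, without sharing of subformulas. The interpolant can be written in $\gf$ within the same bound, and in $\ugf_1$ if the entailment is between sentences of $\ugf_1$ (Theorem \ref{thm:main}).
\item Every logic that is closed under the formation rules of $\ugf$ and has CIP expresses all of $\ugnf$ (Theorem \ref{thm:least}).
\item For guarded Lyndon interpolants the bound is optimal, both for fixed and for unrestricted $w$, already for entailments in $\ugf_1$ (Theorems \ref{thm:lower1} and \ref{thm:lower2}).
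\item $\ugnf$, and hence $\ugf$, has the exponential model property, and its satisfiability problem is \textsc{NExpTime}-complete (Theorem \ref{thm:small}).
\end{enumerate}

Several techniques are adapted from earlier work. We extract interpolants from an elimination of pairs of types, as is done for $\gnf$ in \cite{BCV}; the surviving pairs play the role of the amalgams of \cite{HM,BBC,Jaakkola}. The minimality proof uses the idea from \cite{CC} of marking the values of variables with fresh unary predicates. Other sources are credited where they are used.

Section \ref{sec:prelim} contains the definitions and the counterexample for $\ugf$. Section \ref{sec:covers} gives a criterion for a structure assembled from types to be a model. We prove interpolation in Section \ref{sec:cip}, minimality in Section \ref{sec:least}, the lower bounds in Section \ref{sec:lower} and the exponential model property in Section \ref{sec:complexity}. We close with some open questions.

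\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Vocabularies are finite and consist of relation symbols of positive arity. A structure $\mA$ has a non-empty domain $A$. We write $[k]=\{1,\dots,k\}$, and we sometimes treat a tuple as the set of its entries.

Formulas are built from relational atoms, equalities, $\top$ and $\bot$ with $\neg,\land,\lor,\exists$; other connectives are abbreviations. For a set $X$ of variables, $\exists X$ quantifies all its members. The size $|\varphi|$ is the number of symbols in $\varphi$, where a variable or a relation symbol counts as one symbol. An occurrence in a formula is \emph{positive} if it lies under an even number of negations, and \emph{negative} otherwise.

An \emph{$X$-atom} is a relational atom whose set of variables is exactly $X$. An \emph{$X$-guard} is an $X$-atom or an equality whose set of variables is exactly $X$. The logic $\gf$ is generated from atomic formulas, $\top$ and $\bot$ by the Boolean connectives and by forming $\exists\ov y(\alpha\land\beta)$, where $\alpha$ is an $X$-guard and $X$ contains $\ov y$ and the free variables of $\beta$.

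\subsection{Syntax of uniform logics}

\begin{definition}
A \emph{uniform logic} $\LL$ assigns to every finite set $X$ of variables a set $\LL(X)$ of formulas with free variables in $X$, subject to the following rules.
\begin{enumerate}[label=(U\arabic*),leftmargin=*]
\item $\LL(X)$ contains $\top$, $\bot$, the $X$-atoms, the equalities between variables of $X$, and the formulas of $\LL(Y)$ for every $Y\subseteq X$ with $|Y|\leq1$.
\item $\LL(X)$ is closed under the Boolean connectives.
\item If $\ov y$ is a non-empty tuple of variables outside $X$, $\alpha$ is an $(X\cup\ov y)$-guard and $\beta\in\LL(X\cup\ov y)$, then $\exists\ov y(\alpha\land\beta)\in\LL(X)$.
\end{enumerate}
We call $X$ the \emph{scope} of the formulas in $\LL(X)$.
\end{definition}

The least uniform logic is $\ugf$, and $\ugf_1$ is obtained by allowing (U3) only for $|X|\leq1$. These are the logics of \cite{Jaakkola}, presented by a grammar: (U1) and (U3) produce what are there called relative $X$-atoms.

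\begin{definition}
We define sets $\Pos(X)$ and $\ugnf(X)$ by simultaneous induction. The set $\ugnf(X)$ consists of the Boolean combinations of formulas of $\Pos(X)$. The set $\Pos(X)$ contains
\begin{enumerate}[label=(P\arabic*),leftmargin=*]
\item $\top$, $\bot$, the $X$-atoms and the equalities between variables of $X$;
\item the formulas of $\ugnf(Y)$, for $Y\subseteq X$ with $|Y|\leq1$;
\item $\zeta\land\eta$ and $\zeta\lor\eta$, for $\zeta,\eta\in\Pos(X)$;
\item $\exists\ov y\,\zeta$, for $\zeta\in\Pos(X\cup\ov y)$, where $\ov y$ is a non-empty tuple of variables outside $X$, of length one if $X=\emptyset$;
\item $\alpha\land\beta$, for an $X$-guard $\alpha$ and $\beta\in\ugnf(X)$;
\item $x=y\land\zeta$, for distinct $x,y\in X$ and $\zeta\in\Pos(X\setminus\{y\})$.
\end{enumerate}
\end{definition}

The length restriction in (P4) only means that a sentence $\exists y_1\dots\exists y_k\,\zeta$ with $k\geq2$ is derived in two steps. Thus $\ugnf$ is a uniform logic, and it contains $\ugf$ syntactically. A formula of $\ugf_1$ has a derivation that uses (P4) only for $|X|\leq1$.

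By induction, a variable that is not free in a formula of $\ugnf$ can be deleted from its scope. Conversely, we can make a variable $x$ of the scope free by adding the conjunct $x=x$. When measuring a given formula we assume that its scope is its set of free variables.

\begin{example}\label{ex:overlap}
The sentence $\exists x\exists y(\exists z\,G(x,y,z)\land\exists z\,H(x,y,z))$ belongs to $\ugnf$. It is equivalent to the guarded sentence $\exists x\exists y\exists z(G(x,y,z)\land\exists z\,H(x,y,z))$, which is not uniform. The sentence $\exists x\exists y(\exists z\,G(x,y,z)\land\neg R(x,y))$ does not belong to $\ugnf$, because its negation sign has no $\{x,y\}$-guard.
\end{example}

\subsection{Types and demands}

Fix a formula $\varphi$ of $\ugnf$ of size at most $n$ with at most $w\geq2$ variables, together with a derivation of it in $O(n)$ steps. The \emph{components} of $\varphi$ are the occurrences of formulas produced by (P1)--(P6) in this derivation. Each component has a scope of size at most $w$, and is positive or negative.

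Let $D$ be a finite set. A \emph{statement} over $D$ is an atom $R(\ov d)$ with $R$ occurring in $\varphi$, an equality $d=e$, or an expression $\zeta[g]$, where $\zeta$ is a component with scope $X$ and $g:X\to D$. The \emph{type} of a map $h:D\to A$ in a structure $\mA$ is the set of statements that become true in $\mA$ when each $d$ is read as $h(d)$. The \emph{colour} of an element is its type over a one-point set. The \emph{palette} of $\mA$ is the set of colours of its elements.

Let $\pal$ be the palette of some structure. A \emph{$\pal$-type} over $D$ is the type of a map $h:D\to A$ in a structure $\mA$ whose palette is exactly $\pal$; the pair $(\mA,h)$ is a \emph{realization} of it. Types can be restricted to subsets of $D$, and there is just one $\pal$-type over $\emptyset$. A type is \emph{injective} if it contains no equality between distinct points. If $\beta$ is a Boolean combination of components with the same scope, then a type $S$ decides $\beta[g]$, and we write $S\models\beta[g]$ if it makes it true.

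There are $2^{O(n)}$ colours. Over a set of size at most $w$ there are $2^{O(n\log w)}$ statements, and hence $2^{2^{O(n\log w)}}$ types.

\begin{definition}
Let $S$ be an injective $\pal$-type over $D\neq\emptyset$. A \emph{demand} of $S$ is a statement $(\exists\ov y\,\zeta)[g]\in S$ such that the component was formed by (P4) and $g$ is onto $D$. An injective $\pal$-type $S'$ over $D'\supseteq D$ \emph{meets} the demand if it extends $S$ and contains $\zeta[g']$ for some extension $g'$ of $g$ that is onto $D'$.
\end{definition}

Here $|D'|\leq w$, and $S'=S$ is allowed. Given a demand of $S$, every realization of $S$ extends to a realization of a type that meets it: choose witnesses for $\ov y$ and add a point for each new element among them.

\subsection{Interpolation}

\begin{definition}
An \emph{interpolant} for $\varphi\models\psi$ is a formula $\chi$ such that $\varphi\models\chi\models\psi$ and every relation symbol of $\chi$ occurs in both $\varphi$ and $\psi$. It is a \emph{Lyndon interpolant} if every relation symbol that occurs positively (negatively) in $\chi$ occurs positively (negatively) in both $\varphi$ and $\psi$. A uniform logic $\LL$ has CIP if every valid entailment with $\varphi\in\LL(X)$ and $\psi\in\LL(Y)$ has an interpolant in $\LL(X\cap Y)$.
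\end{definition}

The next counterexample uses a parity colouring, as do those in \cite{JW,Jaakkola}.

\begin{theorem}\label{thm:failure}
$\ugf$ does not have CIP, even for sentences with three variables.
\end{theorem}
\begin{proof}
The following sentences of $\ugf$ satisfy $\varphi\models\neg\psi$:
\begin{align*}
\varphi:={}&\exists x\exists y\,(R(x,y)\land\exists z\,G(x,y,z)\land\exists z\,H(x,y,z)),\\
\psi:={}&\forall x\forall y\forall z\,(G(x,y,z)\to(P(x)\leftrightarrow P(y)))\\
&\land\forall x\forall y\forall z\,(H(x,y,z)\to(P(x)\leftrightarrow\neg P(y))).
\end{align*}
Let $\mA$ have the elements $a,b,c,d$ and the facts $G(a,b,c)$ and $H(a,b,d)$. Let $\mB$ have the elements $a_i,b_i,c_i,d_i$ and the facts $G(a_i,b_i,c_i)$ and $H(a_i,b_{1-i},d_i)$, for $i\in\{0,1\}$. Adding $R=\{(a,b)\}$ to $\mA$ gives a model of $\varphi$, and adding $P=\{a_0,b_0\}$ to $\mB$ gives a model of $\psi$. So an interpolant would be true in $\mA$ and false in $\mB$.

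Call a set \emph{live} if it has at most one element or is the set of entries of a fact. The map $h:B\to A$ that erases indices sends each live set isomorphically onto a live set. Moreover, if $N\subseteq B$ is live, then every live superset of $h(N)$ is the image of a live superset of $N$. By induction on $\chi\in\ugf(X)$ over $\{G,H\}$, we get
\[\mB\models\chi[g]\iff\mA\models\chi[h\circ g]\qquad\text{whenever $g(X)$ is live.}\]
Indeed, in case (U3) an extension of $g$ or of $h\circ g$ that satisfies the guard has a live range, so the two properties of $h$ transfer it to the other structure. Taking $X=\emptyset$ shows that there is no interpolant in $\ugf$.\qed
\end{proof}

\section{Covers for $\ugnf$}\label{sec:covers}

Both of our model constructions assign types to overlapping finite sets and then read off the relations. We isolate the conditions under which this produces a model.

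\begin{definition}
Let $\pal$ be a palette for $\varphi$. A \emph{$\pal$-cover} of a structure $\mU$ consists of a family of finite subsets of $U$, called \emph{bags}, a $\pal$-type $S_D$ over each bag $D$, and a subfamily of \emph{active} bags, such that the following hold.
\begin{enumerate}[label=(C\arabic*),leftmargin=*]
\item Any two types $S_D$ and $S_{D'}$ agree on $D\cap D'$. Active bags have injective types.
\item The empty set and all singletons are active bags. Every colour in $\pal$ is the type of a singleton.
\item If $D$ is active, then each demand of $S_D$ is met by the type of an active bag.
\item If $R$ occurs positively in $\varphi$, the entries of $\ov d$ form an active bag $D$, and $R(\ov d)\in S_D$, then $\ov d\in R^{\mU}$.
\item If $R$ occurs negatively in $\varphi$ and $\ov d\in R^{\mU}$, then the entries of $\ov d$ form an active bag $D$, and $R(\ov d)\in S_D$.
\end{enumerate}
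\end{definition}

\begin{lemma}\label{lem:cover}
Suppose that $\mU$ has a $\pal$-cover and that $g$ maps the scope of $\varphi$ onto an active bag $D$. If $S_D\models\varphi[g]$, then $\mU\models\varphi[g]$.
\end{lemma}
\begin{proof}
An \emph{image} of an assignment $g:X\to U$ is a structure $\mA$ with palette $\pal$ together with a map $h:g(X)\to A$ such that
\begin{itemize}
\item $h(u)$ has the colour $S_{\{u\}}$, for every $u\in g(X)$;
\item if $g(X)$ is contained in a bag $D$, then the type of $h$ is the restriction of $S_D$.
\end{itemize}
By (C1), every assignment has an image. We say that the image \emph{satisfies} $\zeta$ if $\mA\models\zeta[h\circ g]$. For every component $\zeta$ with scope $X$ and every $g:X\to U$ we prove the following.
\begin{itemize}[leftmargin=2.5em]
\item[$(+)$] If $\zeta$ is positive, $g(X)$ is an active bag and $\zeta[g]\in S_{g(X)}$, then $\mU\models\zeta[g]$.
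\item[$(-)$] If $\zeta$ is negative and $\mU\models\zeta[g]$, then every image of $g$ satisfies $\zeta$.
\end{itemize}
Let $\beta$ be an occurrence of a Boolean combination of components with scope $X$ for which these claims hold. Induction on the connectives gives:
\begin{itemize}[leftmargin=2.5em]
\item[$(\pm)$] Let $g(X)$ be an active bag $D$. If $\beta$ is positive, then $S_D\models\beta[g]$ implies $\mU\models\beta[g]$. If $\beta$ is negative, then the converse implication holds.
\end{itemize}
The lemma is $(\pm)$ for $\varphi$. We prove $(+)$ and $(-)$ by induction on the derivation.

(P1) For relational atoms use (C4) and (C5). For equalities, $(+)$ holds because active bags have injective types, and $(-)$ holds because $h$ is a function. The cases $\top$ and $\bot$ are trivial.

(P2) The set $g(Y)$ is an active bag by (C2), so $(\pm)$ applies to it. This gives $(+)$ by (C1). It gives $(-)$ because every image of $g$ restricts to a realization of $S_{g(Y)}$.

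(P3) is immediate.

(P4) We first prove $(+)$ for $\exists\ov y\,\zeta$. If $X\neq\emptyset$, then $(\exists\ov y\,\zeta)[g]$ is a demand, and (C3) gives an extension $g'$ of $g$ onto an active bag whose type contains $\zeta[g']$. If $X=\emptyset$, then $\ov y$ is a single variable and some colour in $\pal$ contains $\zeta$, so (C2) gives such a $g'$. In both cases $\mU\models\zeta[g']$ by induction.

For $(-)$, let $g'$ extend $g$ with $\mU\models\zeta[g']$. By induction, every image of $g'$ satisfies $\zeta$. Suppose that the range of $g'$ is contained in a bag. Restricting an image of $g'$ gives one image of $g$ that satisfies $\exists\ov y\,\zeta$. As $g(X)$ lies in a bag, all images of $g$ have the same type, so they all satisfy it. Suppose instead that the range of $g'$ lies in no bag. Then every image of $g$ extends to an image of $g'$, by sending the new points to arbitrary elements of the right colours. So again it satisfies $\exists\ov y\,\zeta$.

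(P5) For $(+)$, treat $\alpha$ as in (P1) and apply $(\pm)$ to $\beta$. For $(-)$, note that $\mU\models\alpha[g]$ makes $g(X)$ an active bag whose type makes $\alpha$ true. This is (C5) if $\alpha$ is relational, and (C2) if it is an equality. Now $(\pm)$ applies to $\beta$.

(P6) Under either hypothesis $g(x)=g(y)$. So $g$ and its restriction to $X\setminus\{y\}$ have the same range and the same images, and the induction hypothesis applies.\qed
\end{proof}

\section{$\ugnf$ has CIP}\label{sec:cip}

Fix $\varphi_1,\varphi_2\in\ugnf(X)$ of size at most $n$ with at most $w\geq2$ variables; they will be $\varphi$ and $\neg\psi$. We define when a type for one formula can be matched with a type for the other. Matched types will give a common model, and every failure to match will be certified by a formula.

For $i\in\{1,2\}$ let $i'=3-i$. Let $\Theta_i$ be the set of relation symbols that occur positively in $\varphi_i$ and negatively in $\varphi_{i'}$. An \emph{$i$-formula} is a formula whose positively occurring symbols lie in $\Theta_i$ and whose negatively occurring symbols lie in $\Theta_{i'}$. The negation of an $i$-formula is an $i'$-formula. A Lyndon interpolant for $\varphi_1\models\neg\varphi_2$ is a $1$-formula that is true in all models of $\varphi_1$ and false in all models of $\varphi_2$.

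Fix palettes $\pal_1$ for $\varphi_1$ and $\pal_2$ for $\varphi_2$. A \emph{type of side $i$} is a $\pal_i$-type for $\varphi_i$. If $S$ is such a type over $D$, a \emph{shared atom} of $S$ is a statement $R(\ov d)\in S$ such that $R\in\Theta_i$ and the set of entries of $\ov d$ is exactly $D$.

Let $Z\subseteq\pal_1\times\pal_2$. Two colours are \emph{partners} if they form a pair in $Z$. We call $Z$ \emph{total} if every colour in $\pal_1$ and in $\pal_2$ has a partner.

\begin{definition}
Let $S$ be an injective type of side $i$ and $T$ a type of side $i'$, both over $D$, where $1\leq|D|\leq w$. We write $S\preceq T$ if the following hold.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item For every $d\in D$, the colours of $d$ in $S$ and in $T$ are partners.
\item Every shared atom of $S$ belongs to $T$.
\item Every demand of $S$ is met by $S$ itself, or by a type $S'$ over some $D'\supsetneq D$ such that $S'\preceq^*T'$ for some extension $T'$ of $T$ to $D'$.
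\end{enumerate}
We write $S\preceq^*T$ if $S\preceq T$ and, in case $S$ has a shared atom, $T$ is injective and $T\preceq S$. The set $Z$ is \emph{stable} if $s\preceq t$ and $t\preceq s$ for all $(s,t)\in Z$.
\end{definition}

Both relations depend on $Z$. They are well defined by downward recursion on $|D|$, where for each size we define $\preceq$ before $\preceq^*$.

\begin{lemma}\label{lem:amalgam}
Let $Z$ be total and stable. Let $S^1,S^2$ be injective types of sides $1$ and $2$ over a set $D_0$, and let $g:X\to D_0$ be a surjection with $S^i\models\varphi_i[g]$ for both $i$. If $D_0=\emptyset$, or if $S^1\preceq S^2$ and $S^2\preceq S^1$, then $\varphi_1\land\varphi_2$ is satisfiable.
\end{lemma}
\begin{proof}
We build a family of bags $D$, each with a type $S^i_D$ of either side $i$. Call $D$ \emph{$i$-active} if it is empty, or if $S^i_D$ is injective and $S^i_D\preceq^*S^{i'}_D$. The definition of $\preceq^*$ gives:
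\begin{itemize}[leftmargin=2.5em]
\item[$(*)$] If $D$ is $i$-active and $S^i_D$ has a shared atom, then $D$ is $i'$-active and the atom belongs to $S^{i'}_D$.
\end{itemize}

Start with the empty bag, the bag $D_0$ with the types $S^1,S^2$, and a fresh singleton for each pair in $Z$. These bags are active for both sides. Then repeat the following two operations for $\omega$ rounds.
\begin{itemize}
\item Add every singleton contained in a bag, with the restricted types. By (a) its colours are partners, so by stability it is active for both sides.
\item For each $i$-active bag $D$ and each demand of $S^i_D$ that $S^i_D$ does not meet itself, add a bag $D'$ consisting of $D$ and fresh points, with the types provided by (c). This bag is $i$-active.
\end{itemize}
A bag added by these operations meets the earlier bags only inside the bag from which it was produced, and there its types are inherited. So on each side the types agree on intersections.

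Let $U$ be the union of the bags. Put $\ov d\in R^{\mU}$ if, for some $j$, the symbol $R$ occurs positively in $\varphi_j$, the entries of $\ov d$ form a $j$-active bag $D$, and $R(\ov d)\in S^j_D$.

We claim that the types $S^i_D$ and the $i$-active bags form a $\pal_i$-cover of $\mU$ for $\varphi_i$. Conditions (C1)--(C4) hold by construction, with totality used for (C2). For (C5), let $R$ occur negatively in $\varphi_i$, and let $\ov d\in R^{\mU}$ on account of $j$. If $j=i$, there is nothing to prove. If $j=i'$, then $R\in\Theta_j$, so $R(\ov d)$ is a shared atom of $S^j_D$ and $(*)$ applies. Lemma \ref{lem:cover} now gives $\mU\models\varphi_i[g]$ for both $i$.\qed
\end{proof}

Let $S$ and $T$ be types over $[k]$ of sides $i$ and $i'$. Put $X_k=\{x_1,\dots,x_k\}$ and let $x_d$ denote the point $d$. A \emph{separator} for $(S,T)$ is an $i$-formula of $\ugnf(X_k)$ that is true in every realization of $S$ and false in every realization of $T$. It has \emph{cost} at most $c$ if it has size at most $c$ and is equivalent to an $i$-formula of $\gf$ of size at most $c$. We call the latter formula its \emph{guarded form}.

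\begin{lemma}\label{lem:separate}
There is a number $E=2^{2^{O(n\log w)}}$ with the following property. Suppose that $Z$ is total and that every pair in $(\pal_1\times\pal_2)\setminus Z$ has a separator of cost at most $c$, where $c\geq1$. Let $S,T$ be types over $[k]$ of opposite sides, with $S$ injective and $1\leq k\leq w$. If $S\preceq T$ fails, then $(S,T)$ has a separator in $\Pos(X_k)$ of cost at most $cE$.

If $\varphi_1$, $\varphi_2$ and the given guarded forms belong to $\ugf_1$, then the new guarded form can be chosen in $\ugf_1$.
\end{lemma}
\begin{proof}
Let $i$ be the side of $S$. Call a formula with scope $X_k$ \emph{covered} if it implies the disjunction of all formulas $\exists x_{k+1}\dots\exists x_j\,\alpha$, where $k\leq j\leq w$ and $\alpha$ is an $X_j$-atom with its symbol in $\Theta_i$.

Following the recursion that defines $\preceq$ and $\preceq^*$, we construct a separator $\chi_{S,T}\in\Pos(X_k)$ whenever one of the two relations fails. We also ensure that it is covered if (a) holds.

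If (a) fails at $d$, take the given separator for the two colours of $d$, written in the variable $x_d$ and negated if $i=2$. It belongs to $\Pos(X_k)$ by (P2). From now on assume (a).

If (b) fails, take a shared atom of $S$ that is missing from $T$.

Suppose that (c) fails for some demand. Let $S'$ range over the types that meet it; up to renaming points, each is a type over some $[l]$ with $k<l\leq w$. For every extension $T'$ of $T$ to $[l]$ the relation $S'\preceq^*T'$ fails, so we may put
\[\xi_{S'}:=\bigwedge_{T'}\chi_{S',T'},\qquad
\chi_{S,T}:=\bigvee_{S'}\exists x_{k+1}\dots\exists x_l\,\xi_{S'}.\]
Every realization of $S$ extends to a realization of some $S'$, so it satisfies $\chi_{S,T}$. Every extension to $[l]$ of a realization of $T$ realizes some $T'$, so it falsifies $\xi_{S'}$. Thus $\chi_{S,T}$ is a separator.

Since $Z$ is total, for each $S'$ we can extend a realization of $T$ by elements whose colours are partners of the colours of $k+1,\dots,l$ in $S'$. For the resulting $T'$, the pair $(S',T')$ satisfies (a). Hence $\xi_{S'}$ has a covered conjunct. It follows that $\chi_{S,T}$ is covered, and that
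\begin{equation}\label{eq:guard}
\exists x_{k+1}\dots\exists x_l\,\xi_{S'}\ \equiv\ \bigvee_{j=l}^{w}\ \bigvee_{\alpha}\ \exists x_{k+1}\dots\exists x_j\,(\alpha\land\xi_{S'}),
\end{equation}
where $\alpha$ ranges over the $X_j$-atoms with symbols in $\Theta_i$. Inserting the guarded forms of the $\chi_{S',T'}$ on the right yields the guarded form of $\chi_{S,T}$.

Finally suppose that $S\preceq T$ holds and $S\preceq^*T$ fails. Then $S$ has a shared atom $\alpha$. If $T$ contains $d=e$ for distinct $d,e$, take $\alpha\land\neg(x_d=x_e)$. Otherwise $T$ is injective and $T\preceq S$ fails, and we take $\alpha\land\neg\chi_{T,S}$. In both cases we obtain a covered separator, which lies in $\Pos(X_k)$ by (P5).

The recursion has depth at most $2w$. Each step multiplies the cost by a factor polynomial in $n$, $w$, the number of types and the number of atoms. This gives the bound $E$.

Suppose now that we are in $\ugf_1$, with derivations that use (P4) only for scopes of size at most one. Then types over $[l]$ with $l\geq2$ have no demands. Their separators are therefore Boolean combinations of $X_l$-atoms, equalities and the given one-variable separators. If (a) holds, the separator has a shared $X_l$-atom $\alpha$ as a conjunct. Condition (c) can fail only for $k=1$, and there we replace the right side of \eqref{eq:guard} by $\exists x_2\dots\exists x_l(\alpha\land\xi_{S'})$ for such an $\alpha$. All guarded forms then belong to $\ugf_1$.\qed
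\end{proof}

\begin{theorem}\label{thm:main}
Let $\varphi\in\ugnf(Y_1)$ and $\psi\in\ugnf(Y_2)$ have size at most $n$ and use at most $w\geq2$ variables. If $\varphi\models\psi$, then there is a Lyndon interpolant in $\ugnf(Y_1\cap Y_2)$ of size $2^{2^{O(n\log w)}}$. It is equivalent to a Lyndon interpolant in $\gf$ that obeys the same bound. If $\varphi$ and $\psi$ are sentences of $\ugf_1$, the latter can be chosen in $\ugf_1$.
\end{theorem}
\begin{proof}
Let $X=Y_1\cap Y_2$, $\varphi_1=\varphi$ and $\varphi_2=\neg\psi$. If $Y_i\neq X$, replace $\varphi_i$ by $\exists(Y_i\setminus X)(\kappa_i\land\varphi_i)$, where $\kappa_i$ is a $Y_i$-atom with a fresh symbol $K_i$. The conjunction $\varphi_1\land\varphi_2$ remains unsatisfiable. A Lyndon interpolant for $\varphi_1\models\neg\varphi_2$ does not contain $K_i$, and interpreting $K_i$ as the full relation shows that it is one for $\varphi\models\psi$. So we may assume that $\varphi_1,\varphi_2\in\ugnf(X)$.

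The \emph{profile} of a model $(\mA,g)$ of $\varphi_i$ consists of its palette, the partition of $X$ induced by $g$, and the type of the tuple of distinct values of $g$, listed in order of first occurrence. There are $2^{2^{O(n\log w)}}$ profiles. For profiles $\pi_1$ and $\pi_2$ of models of $\varphi_1$ and $\varphi_2$, we will find a $1$-formula $\chi_{\pi_1,\pi_2}\in\ugnf(X)$ of cost $2^{2^{O(n\log w)}}$ that is true in all models with profile $\pi_1$ and false in all models with profile $\pi_2$. Then $\bigvee_{\pi_1}\bigwedge_{\pi_2}\chi_{\pi_1,\pi_2}$ is the required interpolant.

If the two partitions differ, use an equality or its negation. So assume that they coincide, and let $\pal_i$ and $S^i$ be the palette and the type in $\pi_i$.

Start with $Z=\pal_1\times\pal_2$. While $Z$ is total but not stable, delete a pair $(s,t)$ for which $s\preceq t$ or $t\preceq s$ fails. Lemma \ref{lem:separate} gives a separator for $(s,t)$, or one for $(t,s)$ that we negate. There are at most $2^{O(n)}$ deletions, and each multiplies the maximal cost by $O(E)$. So at the end every pair $(s,t)\notin Z$ has a separator $\chi_{s,t}$ of cost $2^{2^{O(n\log w)}}$.

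If some $s\in\pal_1$, or some $t\in\pal_2$, is left without a partner, we use respectively
\[\exists x_1\Big(x_1=x_1\land\bigwedge_{t\in\pal_2}\chi_{s,t}\Big)
\qquad\text{or}\qquad
\neg\exists x_1\Big(x_1=x_1\land\bigwedge_{s\in\pal_1}\neg\chi_{s,t}\Big).\]
This sentence is true in all structures with palette $\pal_1$ and false in all structures with palette $\pal_2$.

Otherwise $Z$ is total and stable. Since $\varphi_1\land\varphi_2$ is unsatisfiable, Lemma \ref{lem:amalgam} shows that $X\neq\emptyset$ and that $S^i\preceq S^{i'}$ fails for some $i$. Lemma \ref{lem:separate} gives a separator for $(S^i,S^{i'})$. After renaming variables it lies in $\Pos(Y)$, where $Y\subseteq X$ is a set of representatives for the partition. Using (P6), conjoin the equalities between the other variables of $X$ and their representatives. The result lies in $\Pos(X)$, and we negate it if $i=2$.

For sentences this last case does not arise. So the claim about $\ugf_1$ follows from the second part of Lemma \ref{lem:separate}.\qed
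\end{proof}

Applying the theorem to $\varphi\models\varphi$ gives the following.

\begin{corollary}
Every formula of $\ugnf$ is equivalent to a formula of $\gf$.
\end{corollary}

Since neither $\ugf$ nor $\gf$ has CIP, the expressive power of $\ugnf$ lies strictly between theirs.

\section{Minimality of $\ugnf$}\label{sec:least}

Fix a uniform logic $\LL$ with CIP. A formula $\theta$ is \emph{expressible in $X$} if it is equivalent to a formula of $\LL(X)$ that uses only relation symbols of $\theta$. We use interpolation only through the following principle.
\begin{itemize}[leftmargin=2.5em]
\item[$(\Delta)$] Let $\ov K$ and $\ov P$ be disjoint lists of relation symbols that do not occur in $\theta$. Let $\theta'$ and $\theta''$ be expressible in $X$, and let them use only the symbols of $\theta$ together with $\ov K$ and $\ov P$, respectively. If $\theta\equiv\exists\ov K\theta'\equiv\forall\ov P\theta''$, then $\theta$ is expressible in $X$.
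\end{itemize}
Indeed, $\theta'\models\theta''$, and any interpolant is equivalent to $\theta$.

The difficulty is that $\LL$ is not assumed to be closed under unguarded quantification. We therefore strengthen the induction hypothesis. A \emph{decoration} of $X$ is a conjunction $u=\bigwedge_{x\in X}u_x$ in which each $u_x$ is expressible in $\{x\}$.

\begin{definition}
A formula $\theta$ is \emph{projectable in $X$} if $\exists(X\setminus Y)(\theta\land u)$ is expressible in $Y$ for every $Y\subseteq X$ and every decoration $u$ of $X$.
\end{definition}

If $\theta$ is projectable in $X$, then it is expressible in $X$, and each formula $\exists(X\setminus Y)(\theta\land u)$ is projectable in $Y$. Below, $\ov x$ enumerates $X$.

\begin{lemma}\label{lem:close}
Suppose that $\theta$ is expressible in $X$ and that the sentence $\exists X(\theta\land u)$ is expressible for every decoration $u$. Then $\theta$ is projectable in $X$.
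\end{lemma}
\begin{proof}
The case $Y=X$ follows from (U1) and (U2). For $Y\subsetneq X$, the formula $\exists(X\setminus Y)(\theta\land u)$ is equivalent to both
\[\exists K\ \exists(X\setminus Y)(K(\ov x)\land\theta\land u)\]
and
\[\forall\ov P\ \Big(\bigwedge_{y\in Y}P_y(y)\to\exists X\Big(\theta\land u\land\bigwedge_{y\in Y}P_y(y)\Big)\Big).\]
For the non-trivial direction of the second equivalence, let each $P_y$ contain just the value of $y$. Now $(\Delta)$ applies.\qed
\end{proof}

\begin{lemma}\label{lem:conj}
If $\theta_1$ and $\theta_2$ are projectable in $X$, then so is $\theta_1\land\theta_2$.
\end{lemma}
\begin{proof}
We use induction on $|X|$. The conjunction is expressible in $X$, and a decoration can be absorbed into $\theta_1$. By Lemma \ref{lem:close} it therefore suffices to express $\exists X(\theta_1\land\theta_2)$. This is trivial for $X=\emptyset$, and for $X=\{x\}$ we use the guard $x=x$.

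Let $|X|\geq2$. Choose $x\in X$, and put $X'=X\setminus\{x\}$ and $\eta(x):=\exists X'(\theta_1\land\theta_2)$. For a fresh unary symbol $P$, the formulas $\theta_j^P:=\exists x(\theta_j\land P(x))$ are projectable in $X'$. By induction, the sentence $\exists X'(\theta_1^P\land\theta_2^P)$ is expressible. Moreover,
\[\eta(x)\ \equiv\ \exists K\ \exists X'(K(\ov x)\land\theta_1\land\theta_2)\ \equiv\ \forall P\,\big(P(x)\to\exists X'(\theta_1^P\land\theta_2^P)\big).\]
To derive $\eta(x)$ from the last formula, let $P$ contain just the value of $x$. By $(\Delta)$, $\eta$ is expressible in $\{x\}$. Hence $\exists x(x=x\land\eta)$ is expressible.\qed
\end{proof}

\begin{theorem}\label{thm:least}
In expressive power, $\ugnf$ is the least uniform logic with CIP.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:main}, $\ugnf$ has CIP. For minimality we show by induction that every formula of $\Pos(X)$ is projectable in $X$. By (U2), every formula of $\ugnf(X)$ is then expressible in $X$. We use Lemma \ref{lem:close} throughout.

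The case of $\bot$ is trivial. For $\top$ and $x=x$, note that $\exists X\,u\equiv\bigwedge_{x\in X}\exists x(x=x\land u_x)$. A formula given by (P2) is expressible in $Y$ by induction. It can be absorbed into the decoration or, if $Y=\emptyset$, moved outside the quantifiers. For $X$-atoms and for (P5), the required sentence is provided by (U3). Conjunctions are handled by Lemma \ref{lem:conj}, and disjunctions commute with existential quantifiers. Case (P4) is the observation after the definition of projectability.

There remains (P6), which for $\zeta=\top$ also covers equalities between distinct variables. Let $X'=X\setminus\{y\}$, and let $\ov x'$ be $\ov x$ with $y$ replaced by $x$. Then $x=y\land\zeta$ is equivalent to both
\[\exists K\,\big(x=y\land K(\ov x)\land\neg\exists X'(K(\ov x')\land\neg\zeta)\big)\]
and
\[\forall P\,\big(x=y\land(P(\ov x)\to\exists X'(P(\ov x')\land\zeta))\big),\]
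as one sees by letting $K$ and $P$ contain just the value of $\ov x$. So it is expressible in $X$ by $(\Delta)$. Finally,
\[\exists X(x=y\land\zeta\land u)\ \equiv\ \exists X'\Big(\zeta\land\exists y(x=y\land u_y)\land\bigwedge_{z\in X'}u_z\Big),\]
and the right side is expressible because $\zeta$ is projectable in $X'$.\qed
\end{proof}

\section{Size of interpolants}\label{sec:lower}

\subsection{Unrestricted number of variables}

We use the entailment that a graph with a $k$-clique is not $(k-1)$-colourable, a standard source of lower bounds on propositional interpolants \cite{Krajicek}. By the theorem of Razborov \cite{Razborov} as strengthened by Alon and Boppana \cite{AB}, a monotone circuit on graphs with $k^4$ vertices that accepts all graphs with a $k$-clique and rejects all $(k-1)$-colourable graphs has size $2^{\Omega(\sqrt k)}$.

\begin{theorem}\label{thm:lower1}
For every $m\geq2$ there is a valid entailment between sentences of $\ugf_1$ of size $O(m)$ all of whose Lyndon interpolants in $\gf$ have size $2^{2^{\Omega(m\log m)}}$.
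\end{theorem}
\begin{proof}
We use tuples of variables $\ov z,\ov a,\ov b$ of length $m$, tuples $\ov x,\ov y$ of length $4m$, and variables $u,u'$. Let $\ov v$ list all of them, beginning with $\ov z$, and let $r=O(m)$ be its length. Think of $z_1,\dots,z_m$ as digits, of $\ov x,\ov y$ as vertices, and of $\ov a,\ov b$ as indices or colours. We first ignore uniformity.

Let $\mathrm{succ}(\ov x,\ov y)$ say two things. First, $(u,u')=(z_l,z_{l+1})$ for some $l<m$. Second, the sequence of pairs $(x_j,y_j)$ consists of zero or more copies of $(z_m,z_1)$, then $(u,u')$, and then zero or more pairs with equal entries. The second condition can be enforced by constraints on the first pair, the last pair and consecutive pairs. So we can write $\mathrm{succ}$ as a negation-free combination of $O(m)$ equalities that has this meaning when the digits are distinct.

Let $\mathrm{tot}_F$ be the conjunction of
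\[F'(\ov a,z_1,\dots,z_1),\qquad F'(\ov a,z_m,\dots,z_m)\to F(\ov a,z_m,\dots,z_m),\]
\[F'(\ov a,\ov x)\land\mathrm{succ}(\ov x,\ov y)\to F(\ov a,\ov x)\lor F'(\ov a,\ov y).\]
Fix values for $\ov z$, let $D$ be their set, and let the other variables range universally over $D$. Then $\mathrm{tot}_F$ implies that for every $\ov a$ there is an $\ov x$ with $F(\ov a,\ov x)$. This remains true if some digits coincide, because $\mathrm{succ}$ is negation-free. Conversely, let the digits be distinct and let $F$ be the graph of a function $f$. Then $\mathrm{tot}_F$ holds if $F'(\ov a,\ov x)$ means that the number $\ov x$ is at most $f(\ov a)$.

Define $\mathrm{tot}_C$ in the same way for a relation $C(\ov x,\ov a)$ from $4m$-tuples to $m$-tuples, with an auxiliary symbol $C'$. Put
\begin{align*}
\theta_1&:=\mathrm{tot}_F\land\big(F(\ov a,\ov x)\land F(\ov b,\ov y)\land\ov a\neq\ov b\to R(\ov x,\ov y)\big),\\
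\theta_2&:=\mathrm{tot}_C\land\neg C(\ov x,\ov z)\land\big(C(\ov x,\ov a)\land C(\ov y,\ov a)\to\neg R(\ov x,\ov y)\big).
\end{align*}

To obtain uniformity, let $\theta_i^+$ result from replacing each relational atom $Q(\ov q)$ by $Q^+(\ov q,\ov v)$. Let $\mathrm{Inv}_Q$ be the conjunction of the universal closures of $Q^+(\ov q,\ov p)\to Q^+(\ov q,\ov p')$ for the following three pairs $(\ov p,\ov p')$:
\[(p_1p_2p_3\dots p_r,\ p_2p_1p_3\dots p_r),\qquad(p_1\dots p_r,\ p_2\dots p_rp_1),\]
\[(p_1p_1p_3p_4\dots p_r,\ p_1p_3p_3p_4\dots p_r).\]
These moves connect any two $r$-tuples with the same set of entries. So $\mathrm{Inv}_Q$ implies that $Q^+(\ov q,\ov p)$ depends only on $\ov q$ and the set of entries of $\ov p$. With a new $m$-ary symbol $G$, define
\begin{align*}
\varphi_1&:=\exists\ov z\,G^+(\ov z,\ov z,z_1,\dots,z_1)\land\forall\ov v\,(G^+(\ov z,\ov v)\to\theta_1^+)\land\bigwedge_{Q\in\{G,R,F,F'\}}\mathrm{Inv}_Q,\\
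\varphi_2&:=\forall\ov v\,(G^+(\ov z,\ov v)\to\theta_2^+)\land\mathrm{Inv}_C\land\mathrm{Inv}_{C'}.
\end{align*}
These are sentences of $\ugf_1$. They contain a constant number of relational atoms and have size $O(m)$.

Suppose that they had a common model. Choose $\ov z$ as in the first conjunct of $\varphi_1$, with set of entries $D$. Let $Q(\ov q)$ mean that $Q^+(\ov q,\ov p)$ holds for the tuples $\ov p$ whose set of entries is $D$. Then $\theta_1$ and $\theta_2$ hold for all values of the other variables in $D$. So we can choose functions $f:D^m\to D^{4m}$ and $c:D^{4m}\to D^m\setminus\{\ov z\}$ contained in $F$ and $C$. There are $\ov a\neq\ov b$ with $c(f(\ov a))=c(f(\ov b))$. Now $\theta_1$ gives $R(f(\ov a),f(\ov b))$ and $\theta_2$ gives its negation. Thus $\varphi_1\models\neg\varphi_2$.

Let the sentence $\chi\in\gf$ be a Lyndon interpolant. It uses only $G^+$ and $R^+$, and the latter only positively. Put $k=m^m$. For a graph $\Gamma$ on $[m]^{4m}$, let $\mA_\Gamma$ have domain $[m]$, with $G=\{(1,\dots,m)\}$, with $R$ the edge relation, and with $Q^+=Q\times[m]^r$ for both symbols. If $\Gamma$ has a $k$-clique, then $\mA_\Gamma$ expands to a model of $\varphi_1$. If $\Gamma$ is $(k-1)$-colourable, then it expands to a model of $\varphi_2$.

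All arities are $O(m)$ and $\chi$ is guarded, so each subformula of $\chi$ has $O(m)$ free variables. Push the negations inwards and expand the quantifiers over $[m]$, with one gate for each subformula and assignment. This gives a monotone circuit of size $|\chi|\cdot m^{O(m)}$ that decides whether $\mA_\Gamma\models\chi$. Hence $|\chi|\cdot m^{O(m)}\geq2^{\Omega(m^{m/2})}$.\qed
\end{proof}

\subsection{Two variables}

For a fixed number of variables the bound is optimal even without the Lyndon condition. The example is of the kind used for description logics in \cite{CFS}; we show that it also works against guarded formulas.

\begin{theorem}\label{thm:lower2}
For every $m\geq1$ there is a valid entailment between two-variable sentences of $\ugf_1$ of size $O(m)$ all of whose interpolants in $\gf$ have size at least $2^{2^{m-1}-1}$.
\end{theorem}
\begin{proof}
Let $d=2^m-1$. The common symbols are unary $P,Q$ and binary $R_0,R_1$; a successor is an $R_0$- or $R_1$-successor. Each sentence has a private unary symbol that marks elements, and $m$ private unary symbols that give each element a value in $\{0,\dots,d\}$.

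The sentence $\varphi_1$ says that some element of $P$ is marked with value $0$, that every marked element with value $j<d$ has a marked successor with value $j+1$, and that marked elements with value $d$ lie in $Q$. The sentence $\varphi_2$ says that all elements of $P$ are marked with value $0$, that all successors of a marked element with value $j<d$ are marked with value $j+1$, and that no marked element with value $d$ lies in $Q$. Then $\varphi_1\models\neg\varphi_2$. Both sentences have size $O(m)$, since in an increment the lowest bit flips, and any other bit flips exactly when the previous one changes from $1$ to $0$.

For $v\in\{0,1\}^d$ and $a,b\in\{0,1\}$, let $\mN_v^{ab}$ be the path $0,\dots,d$ with the edges $R_{v_j}(j-1,j)$. Let $P=\{0\}$ if $a=1$ and $Q=\{d\}$ if $b=1$; otherwise these relations are empty. The disjoint union $\mN_v^{11}\sqcup\mN_v^{00}$ expands to a model of $\varphi_1$, and $\mN_v^{10}\sqcup\mN_v^{01}$ expands to a model of $\varphi_2$.

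Let the sentence $\chi\in\gf$ be an interpolant, and fix $v$. Choose a minimal subsentence $\exists\ov y(\alpha\land\beta)$ of $\chi$ on which the two unions differ, and replace its proper subsentences by their common truth values. Each quantified subformula left in $\beta$ has exactly one free variable and is guarded by an edge or an equality. In particular, its truth value depends only on the path in which it is evaluated. So there are $a,b$ and an assignment $g$ for which $\alpha\land\beta$ is true in $\mN_v^{ab}$, but becomes false if either $a$ or $b$ is flipped.

Flip $a$, and descend from $\alpha\land\beta$ through subformulas whose truth values change, choosing at each quantifier an assignment that satisfies its guard. The descent ends at an occurrence of $P$ evaluated at $0$. It traces a walk from a value of $g$ to $0$. The directions and labels of the steps can be read from the guards between this occurrence and the nearest subsentence above it. Hence the occurrence alone determines the starting point of the walk and the labels of all edges between it and $0$.

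Likewise, an occurrence of $Q$ determines the labels of all edges between a value of $g$ and $d$. The values of $g$ are equal or adjacent, because $g$ satisfies $\alpha$. So the two occurrences determine $v$ up to one letter, and $2^d\leq2|\chi|^2$.\qed
\end{proof}

\section{Complexity of $\ugnf$}\label{sec:complexity}

A demand of a bag is met by the bag itself or by a strictly larger one. So the demands that arise from a single element can be met within a tree of depth less than $w$. We glue copies of these trees so that any two share at most one point, which makes (C1) automatic. The arrangement in three cyclic layers comes from \cite{GKV}.

\begin{theorem}\label{thm:small}
Every satisfiable sentence of $\ugnf$ of size $n$ has a model of size $2^{O(n^2\log n)}$. The satisfiability problem of $\ugnf$ is \textsc{NExpTime}-complete.
\end{theorem}
\begin{proof}
Let $\pal$ be the palette of a model of the sentence $\varphi$. For each $s\in\pal$ we build a tree of bags with injective $\pal$-types. The root is a singleton $\{r_s\}$ of colour $s$. For each bag $D$ and each demand that its type does not meet itself, add a child consisting of $D$ and fresh points, with a type that meets the demand. Two bags intersect in their last common ancestor, so their types agree there. In particular, every point has a well-defined colour.

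Let $W_s$ be the set of points of this tree, and let $W$ be the disjoint union of the sets $W_s$. A bag has $O(nw^w)$ demands and at most $w$ points, and the trees have depth less than $w$. As there are $2^{O(n)}$ colours and we may take $w=O(n)$, we get $|W|=2^{O(n^2\log n)}$.

Choose a prime $M$ with $|W|\leq M\leq2|W|$, and identify $W$ with a subset of the field $\mathbb F_M$. Let
\[U=\mathbb Z_3\times W\times\mathbb F_M,\]
and give $(\ell,p,j)$ the colour of $p$. For $u=(\ell,p,j)$ of colour $s$, define a colour-preserving injection $e_u:W_s\to U$ by
\[e_u(r_s)=u,\qquad e_u(q)=(\ell+1,\ q,\ pq+j)\quad\text{for }q\neq r_s.\]

For distinct $u=(\ell,p,j)$ and $u'=(\ell',p',j')$, the ranges of $e_u$ and $e_{u'}$ share at most one point. If $\ell=\ell'$, a common point requires $pq+j=p'q+j'$, which has at most one solution $q$. Otherwise we may assume that $\ell'=\ell+1$, and the only possible common point is $u'$.

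Take as bags the empty set, the singletons, and the images of the bags of the trees under all the maps $e_u$, with their types. Declare all of them active. Condition (C1) holds within each copy of a tree, and it holds between copies because they share at most one point, of one colour. Condition (C2) is clear. For (C3), the demands of $\{u\}$ are met in the copy given by $e_u$, and the demands of a larger bag are met in its own copy. Put $\ov d\in R^{\mU}$ if the entries of $\ov d$ form a bag whose type contains $R(\ov d)$. This gives (C4) and (C5). By Lemma \ref{lem:cover}, $\mU\models\varphi$, and $|U|\leq6|W|^2$.

To decide satisfiability, guess a structure of this size and evaluate $\varphi$ in it. This takes time $|U|^{O(n)}$, which is exponential in a polynomial in $n$. Satisfiability is \textsc{NExpTime}-hard already for $\ugf_1$ \cite{Kieronski}.\qed
\end{proof}

\section{Conclusions}

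One-dimensionality cannot simply be dropped from the interpolation theorem of \cite{Jaakkola}. What $\ugf$ lacks is the ability to say that guarded tuples overlap in an unguarded set, as in Example \ref{ex:overlap}. Adding this ability gives $\ugnf$, the least uniform logic with CIP. This repair stays inside $\gf$, has models of exponential size and keeps the complexity of $\ugf_1$.

Three questions remain. The first concerns size. Our lower bounds are for interpolants written in $\gf$, and we do not know whether the syntax of $\ugnf$ allows substantially shorter ones. Also, without the Lyndon condition and with unboundedly many variables, a gap remains between $2^{2^{\Omega(n)}}$ and $2^{2^{O(n\log n)}}$. The second question is how hard it is to decide whether an entailment in $\ugf$ has an interpolant in $\ugf$ itself; the corresponding problem for $\gf$ is decidable \cite{JW}. The third is to describe all uniform logics between $\ugnf$ and $\gf$ that have CIP.

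\end{document}
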